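# The sharp boundedness exponent for a nonlocal Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider

$$u_t=\Delta u+\mu u^\alpha(1-\kappa J*u^\beta)\quad\text{in }\mathbb R^N\times(0,T),\qquad 0\le u(\cdot,0)=u_0\in L^\infty,\tag{1}$$

where $\alpha\ge1$, $\beta,\mu,\kappa>0$, $J\ge0$ and $\int J=1$. There is a unique nonnegative classical solution, and it continues as long as it stays bounded [1, Proposition 2.1]. For $0\le\gamma<N$ we use the hypothesis

$$J(x)\ge\eta|x|^{-\gamma}\quad\text{for }0<|x|\le\delta_0,\qquad \eta,\delta_0>0,\tag{$J_\gamma$}$$

and we set

$$\alpha_\gamma=1+\frac{2\beta}{N-\gamma}.$$

### Previous results

Under $(J_0)$, Li, Chen and Surulescu [1] proved that all solutions are global and bounded if $\alpha<1+\beta$ for $N=1,2$, or $\alpha<1+2\beta/N$ for $N\ge3$. The case $N=\alpha=\beta=1$ is due to Hamel and Ryzhik [2]. The authors of [1] suggested that their range might not be sharp. They conjectured a threshold $\hat\alpha(J,\mu)$, with boundedness below it and blow-up at and above it. They also proved convergence to $\kappa^{-1/\beta}$, but only for solutions assumed to stay below $\kappa^{-1/\beta}$ and for data that do not decay at infinity.

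I know of no larger boundedness range, and no blow-up theorem, for (1). The closest results concern models whose nonlocal term is independent of $x$.

- Kavallaris and Latos [3] proved radial blow-up in a ball, with $J*u^\beta$ replaced by the mean of $u^\beta$, when $N\ge3$, $\alpha>N/(N-2)$ and $\alpha\ge\beta>1$.
- Bian [4] proved boundedness for the critical equation $u_t=\Delta u+u^{1+2/N}(m_0-\int u)$, $N\ge3$, when $m_0$ is small.

### New results

**Theorem 1 (boundedness).** Assume $(J_\gamma)$ and let $K>1$.

(a) If $1\le\alpha<\alpha_\gamma$, every solution is global. There is $M_0$, independent of $u_0$, such that

$$u\le\max\{K\|u_0\|_\infty,M_0\},\qquad \limsup_{t\to\infty}\|u(t)\|_\infty\le M_0 .$$

The same holds for $\alpha=\alpha_\gamma$ if $\mu^{(N-\gamma)/2}\le c(N,\beta,K)\,\kappa\eta$.

(b) If $1\le\alpha\le\alpha_\gamma$, there is $\mu_*>0$, independent of $u_0$, such that $u\le K\max\{\|u_0\|_\infty,\kappa^{-1/\beta}\}$ whenever $\mu<\mu_*$.

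**Theorem 2 (blow-up).** Let $J\in L^r$, with $1<r\le\infty$ and $1/r+1/r'=1$, and let $\alpha>1+2\beta r'/N$. For all $\mu,\kappa>0$ there is a smooth, positive, bounded $u_0$ whose solution blows up at a finite time $T$. It blows up only at the origin, and $\|u(t)\|_\infty\asymp(T-t)^{-1/(\alpha-1)}$.

No symmetry or continuity of $J$ is required.

**Theorem 3 (critical exponent, no smallness).** Assume $(J_0)$ and $\sum_{k\in\mathbb Z^N}\|J\|_{L^\infty(k+[0,1]^N)}<\infty$. Let $\alpha=1+2\beta/N$ and $\beta\ge1$. If $N\ge2$, assume also $\beta\le1+2/N$. Then for all $\mu,\kappa>0$ every solution is global and bounded.

**Theorem 4 (hair trigger effect).** Assume $(J_\gamma)$ and $1\le\alpha\le\alpha_\gamma$. There is $\mu_0>0$, independent of $u_0$, such that the following hold for $\mu<\mu_0$.

(a) If $\alpha\le1+2/N$ and $u_0\not\equiv0$, then $u(t)\to\kappa^{-1/\beta}$ locally uniformly.

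(b) If $\inf_x\int_{B(x,R)}u_0>0$ for some $R$, then $u(t)\to\kappa^{-1/\beta}$ uniformly.

Taking $r=\infty$ or $r\uparrow N/\gamma$ in Theorem 2 determines the threshold.

**Corollary.** Suppose $(J_\gamma)$ holds and $J\le C(1+|x|^{-\gamma})$. For every $N,\beta,\mu,\kappa$, all solutions are global and bounded if $\alpha<\alpha_\gamma$, and some blow up in finite time if $\alpha>\alpha_\gamma$.

Thus for bounded kernels **the threshold conjectured in [1] is $1+2\beta/N$ in every dimension, independently of $J$ and $\mu$.** For $N=1$, $\beta\ge1$ and kernels as in Theorem 3, all solutions are global if and only if $\alpha\le1+2\beta$. This doubles the range in [1] and disproves the endpoint part of the conjecture. It also shows that the numerical blow-up reported in [1] for $N=\beta=1$ and $\alpha=2.3$ or $2.56$ is not blow-up of (1).

The case $\alpha=\alpha_\gamma$ with large $\mu$ remains open outside the hypotheses of Theorem 3.

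### Conventions

The maximum principle is applied to continuous strong subsolutions, of at most polynomial growth, of linear equations with bounded coefficients. For bounded $z$, Duhamel's formula gives

$$\|\nabla z(t)\|_\infty\le C_N\big(S^{-1/2}\sup|z|+S^{1/2}\sup|z_t-\Delta z|\big),\tag{2}$$

with suprema over $\mathbb R^N\times[t-S,t]$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

## 2. Proof of Theorem 1

We use local averages, as in [1, 2], but choose their radius according to the size of the solution. We may assume $u_0\not\equiv0$, so that $u>0$ for $t>0$. Put $D=N-\gamma$.

Suppose $u\le M$ on a time interval. For $q\ge\max\{1,\beta\}$ and $0<R\le\delta_0/2$, set

$$V(x,t)=\frac1{|B_R|}\int_{B(x,R)}u^q\,dy,\qquad V_*=\frac{2^NM^{q-\beta}}{|B_1|\kappa\eta R^D}.$$

For $y,z\in B(x,R)$ we have $J(y-z)\ge\eta(2R)^{-\gamma}$. Also $u^\beta\ge M^{\beta-q}u^q$. Hence $\kappa J*u^\beta(y)\ge V(x)/V_*$. By convexity of $s\mapsto s^q$,

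$$V_t-\Delta V\le q\mu\Big(1-\frac V{V_*}\Big)\frac1{|B_R|}\int_{B(x,R)}u^{q+\alpha-1}dy.\tag{3}$$

If the time interval starts at $0$, the maximum principle gives

$$V\le\max\{\|u_0\|_\infty^q,V_*\}.\tag{4}$$

**Part (a).** Let $M$ be the supremum of $u$ on $[0,T']$, where $T'$ is less than the existence time. Choose

$$R=\min\{\delta_0/2,\ (q\mu M^{\alpha-1})^{-1/2}\}.$$

Then $(u^q)_t\le\Delta u^q+R^{-2}u^q$. So $u^q\le e\|u_0\|_\infty^q$ for $t\le R^2$, while for $t>R^2$

$$u^q(t)\le e\cdot e^{R^2\Delta}u^q(t-R^2)\le C_1\|V(t-R^2)\|_\infty,\tag{5}$$

with $C_1=C_1(N)\ge e$. Fix $q$ so large that $C_1\le K^q$. By (4), either $M\le K\|u_0\|_\infty$ or $M^q\le C_1V_*$.

Even the weaker inequality $M^q\le2C_1V_*$ implies

$$\min\Big\{(\delta_0/2)^DM^\beta,\ (q\mu)^{-D/2}M^{\beta-D(\alpha-1)/2}\Big\}\le\frac{C_2(N)}{\kappa\eta}.\tag{6}$$

If $\alpha<\alpha_\gamma$, both powers of $M$ are positive, so $M\le M_0$. If $\alpha=\alpha_\gamma$ and $\mu^{D/2}<q^{-N/2}\kappa\eta/C_2$, the second entry exceeds the right side, and again $M\le M_0$. This proves global existence and the first bound. Note that one $M_0$ serves for all small $\mu$.

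Now suppose $\bar M=\limsup_{t\to\infty}\|u(t)\|_\infty>0$. For large times use $M=2^{1/q}\bar M$ and the corresponding $R$. Where $V>V_*$, Jensen's inequality bounds the average in (3) below by $V_*^{(q+\alpha-1)/q}$. Thus $(V-V_*)_+$ decays exponentially, uniformly in $x$. By (5), $M^q=2\bar M^q\le2C_1V_*$, and (6) gives $\bar M\le M_0$.

**Part (b).** Replacing $u$ by $\kappa^{1/\beta}u$ and rescaling $\mu$, we may take $\kappa=1$.

Suppose $\mu\le1$ and $u\le M_0+1$ on $[t-\mu^{-1/2},t]$. Then (2) gives $\|\nabla u(t)\|_\infty\le C\mu^{1/4}$. Since $J\in L^1$, dominated convergence gives

$$\|J*u^\beta(t)-u^\beta(t)\|_\infty\le\epsilon(\mu),\qquad \epsilon(\mu)\to0\ \text{ as }\mu\to0,\tag{7}$$

with $\epsilon(\mu)$ independent of $u$.

Let $L=\max\{1,\|u_0\|_\infty\}$. If $KL\ge M_0$, part (a) suffices. Otherwise $u\le M_0$, so $u\le L+\mu^{1/2}M_0^\alpha$ until time $\mu^{-1/2}$. Afterwards $u_t\le\Delta u+\mu u^\alpha(1+\epsilon-u^\beta)$. Therefore

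$$u\le\max\{L+\mu^{1/2}M_0^\alpha,\ (1+\epsilon)^{1/\beta}\}\le KL$$

for small $\mu$. ∎

## 3. Proof of Theorem 2

Write $p=\alpha$. We perturb a blow-up solution of $U_t=\Delta U+U^p$, adjusting the initial datum so that the blow-up time and point do not move.

By hypothesis we can fix $\delta_1\in(0,1]$ with

$$\chi:=\frac N{r'}-\frac{(2+\delta_1)\beta}{p-1}>0 .$$

Set $m=2+3/(p-1)$ and $\theta=\min\{1/4,\chi/(4m)\}$. Fix $n\ge N$ with $n(p-1)\ge2$ and $2n\beta>N$. On $\Omega=\mathbb R^N\times[-1,0)$ write

$$\tau=-t,\qquad \ell(x)=\min\{1,|x|\},\qquad \rho=\tau^\theta\Big(1+\frac{|x|}{\sqrt\tau}\Big)^3,\qquad\omega=\min\{1,\rho\}.$$

### 3.1 A reference solution

**Lemma 1.** For every $\varepsilon>0$ there is a smooth positive solution of $U_t=\Delta U+U^p$ on $\Omega$ such that $W=U^{1-p}/(p-1)$ satisfies

$$W\ge\tau/2,\qquad W(0,t)\le\tau,\qquad |\nabla W|/W\le\varepsilon\tau^{-1/2},\tag{8}$$

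and, for every $\delta\in(0,1]$,

$$W\ge c_\delta|x|^{2+\delta},\qquad c\langle x\rangle^{-2n}\le U\le C_\delta\,\ell^{-(2+\delta)/(p-1)}\langle x\rangle^{-2n}.\tag{9}$$

*Proof.* The functions $F$ and $H$ below follow Friedman and McLeod [5]. Start at time $0$ from $U_0=(1+b|x|^2)^{-n}$, with $b>0$ small. The solution is radial and nonincreasing in $|x|$. Let $T$ be its existence time, and in this proof put $\tau=T-t$.

*Blow-up rate.* We have

$$\Delta U_0=2nb(1+b|x|^2)^{-n-2}\big[(2n+2-N)b|x|^2-N\big].$$

This is nonnegative for $b|x|^2\ge1$. Hence $\Delta U_0\ge-\sigma U_0^p$ with $\sigma=2^{np+1}nNb$, which we take at most $1/2$.

The function $F=U_t-(1-\sigma)U^p=\Delta U+\sigma U^p$ satisfies $F_t-\Delta F\ge pU^{p-1}F$, so $F\ge0$. Thus $W_t\le-1/2$, which gives $T\le2/(p-1)$ and $W\ge\tau/2$. At the origin $W_t\ge-1$ and $W\to0$ as $t\to T$. So $W(0,t)\le\tau$.

*Gradient.* With primes denoting radial derivatives, $U''\ge\Delta U\ge-\sigma U^p$. Multiplying by $U'\le0$ and integrating gives $|\nabla U|^2\le\sigma U(0,t)^{p+1}$. Consequently

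$$|\nabla\log U|\le\bar Z:=C(N,p,n)\sqrt{b/\tau}$$

wherever $W\le2\tau$. After enlarging the constant, this also holds at $t=0$, since $|\nabla\log U_0|\le n\sqrt b$.

Let $Z=\partial_e\log U$ for a unit vector $e$. It is bounded on compact subintervals of $[0,T)$, by comparing $\pm\partial_eU$ with $Ce^{Ct}U$. It solves

$$Z_t=\Delta Z+2\nabla\log U\cdot\nabla Z+Z/W .$$

Where $Z>\bar Z$ we have $W>2\tau$, while $\bar Z_t=\bar Z/(2\tau)$. The maximum principle gives $Z\le\bar Z$ everywhere. For small $b$ this proves (8).

*Spatial bounds.* Let $q=1+2(p-1)/(2+\delta)<p$. On $\{x_1>0\}$ put $H=U_{x_1}+\zeta x_1U^q$, where $\zeta=\zeta_0e^{-t}$. A direct computation gives

$$H_t-\Delta H\le(pU^{p-1}-2\zeta qU^{q-1})H-\zeta x_1U^q\big[1+(p-q)U^{p-1}-2\zeta qU^{q-1}\big].$$

For small $\zeta_0$ the bracket is nonnegative, and $H\le0$ initially because $n(q-1)\ge1$. Also $H=0$ on $x_1=0$. Hence $H\le0$. Integration gives $U^{1-q}\ge c|x|^2$, that is, $W\ge c_\delta|x|^{2+\delta}$.

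In particular $U$ is bounded on $|x|\ge1$. Since $|\Delta U_0|\le CU_0$, comparison with $Ce^{Ct}U_0$ gives $U\le CU_0$ there. Finally $U\ge U_0$ because $U_t\ge0$. This proves (9).

The rescaled solution $T^{1/(p-1)}U(\sqrt Tx,T(1+t))$ is defined on $\Omega$ and has all the required properties. ∎

### 3.2 The linearized equation

The cubic weight and the removal of the modes of degree at most two are familiar from Bricmont–Kupiainen [6] and Merle–Zaag [7]. We need them only for the heat equation.

**Lemma 2.** There is a linear map $f\mapsto\phi=\mathcal Tf$, defined for continuous $f$ on $\Omega$ with $f/\rho$ bounded, such that $\phi_t-\Delta\phi=f$, the function $\phi(\cdot,-1)$ is a polynomial of degree at most two, and

$$|\phi|+\sqrt\tau|\nabla\phi|\le C_0(N,\theta)\,\tau\rho\,\|f/\rho\|_\infty .$$

*Proof.* Assume $|f|\le\rho$. For $-1<s<t\le0$ put $F_s(\cdot,t)=e^{(t-s)\Delta}f(s)$. Write $\sigma=-s$ and $d=|x|+\sqrt\tau$. Gaussian bounds give

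$$|D_x^jF_s(x,t)|\le C_j(t-s)^{-j/2}\sigma^{\theta-3/2}(\sqrt\sigma+|x|)^3.\tag{10}$$

The polynomial

$$\Pi_s(x,t)=F_s(0,0)+\nabla F_s(0,0)\cdot x+\tfrac12D^2F_s(0,0)[x,x]+t\Delta F_s(0,0)$$

solves the heat equation. With the notation $[F]=|F|+\sqrt\tau|\nabla F|$, (10) yields

$$[\Pi_s]\le C\sigma^\theta(1+d/\sqrt\sigma)^2.\tag{11}$$

This is integrable in $s$, so we may define

$$\phi=\int_{-1}^tF_s\,ds-\int_{-1}^0\Pi_s\,ds .$$

Only the estimate remains to be checked. Note that $\tau\rho=\tau^{\theta-1/2}d^3$.

By (10) and (11), the range $\sigma\le2\tau$ contributes at most $C\tau\rho+C\tau^\theta d^2\le C\tau\rho$ to $[\phi]$.

For $\sigma\ge2\tau$ we have

$$[F_s-\Pi_s]\le C\sigma^{\theta-3/2}d^3.$$

If $d\le\sqrt\sigma$, this follows from Taylor's formula, using $\partial_tF_s=\Delta F_s$ and (10) with $j=3,4$. If $d\ge\sqrt\sigma$, estimate the two terms separately by (10) and (11). Since $\theta<1/2$, integration over $\sigma\ge2\tau$ gives $C\tau\rho$. ∎

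Put $k=p/(p-1)$. Fix $\varepsilon$ with $C_0k(2\varepsilon+\varepsilon^2)\le1/2$, and fix $U$ from Lemma 1. From now on constants may depend on $U$.

Let $X$ be the Banach space of continuous functions on $\Omega$ with norm $\|g\|_X=\sup|g|/\omega$. Call two points $P=(x,t)$ and $P'=(x',t')$ *close* if $t,t'\in[-1/2,0)$ and

$$0<d(P,P'):=|x-x'|+|t-t'|^{1/2}\le\ell(x)/4 .$$

Let $\mathcal A$ be the Banach algebra of continuous functions on $\Omega$ with norm

$$\|F\|_{\mathcal A}=\sup|F|+\sup_{P,P'\text{ close}}\frac{\ell(x)^m|F(P)-F(P')|}{d(P,P')}.$$

**Lemma 3.** There is a bounded linear map $S:X\to X\cap\mathcal A$ such that $h=Sg$ is smooth in $x$ at $t=-1$ and solves

$$h_t-\Delta h-2\nabla\log U\cdot\nabla h=(h+g)/W.\tag{12}$$

*Proof.* We have $W_t-\Delta W=-1-k|\nabla W|^2/W$. So, with $\phi=Wh$, equation (12) is equivalent to

$$\phi_t-\Delta\phi=g-2k\frac{\nabla W}W\cdot\nabla\phi+k\frac{|\nabla W|^2}{W^2}\phi .$$

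Put $\phi=\mathcal Tf$. The equation becomes $f=g+\mathcal Bf$, where $\mathcal B$ has operator norm at most $1/2$ for the norm $\|f/\rho\|_\infty$, by (8) and Lemma 2. A Neumann series defines $f$, and hence $S$.

*The bound in $X$.* Let $\|g\|_X\le1$. Then $|\phi|\le C\tau\rho$, so $|h|\le C\rho$. Since $W\ge\max\{\tau/2,c|x|^3\}$, the function $H(t)=\|h(t)\|_\infty$ is locally bounded on $[-1,0)$, and $H(-1)\le C$. Moreover $|h|+|g|\le C(1+H)\omega$.

We claim that

$$\omega/W\le C\tau^{-1+\theta/6}.$$

If $|x|\le\tau^{1/2-\theta/6}$, use $\rho\le8\tau^{\theta/2}$ and $W\ge\tau/2$. Otherwise (9) with $\delta=\theta/3$ gives $W\ge c\tau^{1-\theta/6}$.

The maximum principle in (12) now gives

$$H(t)\le C+C\int_{-1}^t(1+H(s))|s|^{-1+\theta/6}ds .$$

By Gronwall's lemma $H\le C$, and so $\|h\|_X\le C$.

*The bound in $\mathcal A$.* Both $z=U$ and $z=Uh$ satisfy

$$|z|\le CU,\qquad |z_t-\Delta z|\le CU^p\le C\ell^{-3}U.$$

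For close $P,P'$, apply the interior parabolic estimate on the backward cylinder of radius $\ell(x)/2$ with top centre $(x,\max\{t,t'\})$. By (9) with $\delta=1$,

$$|z(P)-z(P')|\le C\,d(P,P')\,\ell(x)^{-m}\langle x\rangle^{-2n}\le C\,d(P,P')\,\ell(x)^{-m}\min\{U(P),U(P')\}.\tag{13}$$

Writing $h=(Uh)/U$ gives $\|h\|_{\mathcal A}\le C$. ∎

The next lemma is the reason why $J$ needs no regularity.

**Lemma 4.** Let $F\in\mathcal A$ and $G=U^\beta F$. Then $\sup_t\|G(t)\|_{r'}\le C\|F\|_{\mathcal A}$. For $t,t'\in[-1/2,0)$ and $\xi\in\mathbb R^N$,

$$\|G(\cdot+\xi,t')-G(\cdot,t)\|_{r'}\le C\|F\|_{\mathcal A}\,d^{2\theta},\qquad d=|\xi|+|t-t'|^{1/2}.$$

*Proof.* Let $\|F\|_{\mathcal A}\le1$. By (9), $\|U^\beta(t)\|_{r'}\le C$, and $\|U^\beta(t)\|_{L^{r'}(B_{2R})}\le CR^\chi$ for $R\le1$. This gives the first claim, and the second unless $d$ is small.

For small $d$ take $R=d^{1/(2m)}\ge4d$. The region $|x|<R$ contributes at most $Cd^{\chi/(2m)}$. For $|x|\ge R$, the increments of $F$ and, by (13), of $\log U$ are at most $Cd^{1/2}$. There the difference is therefore at most

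$$Cd^{1/2}\big(U^\beta(x+\xi,t')+U^\beta(x,t)\big).$$

Since $2\theta=\min\{1/2,\chi/(2m)\}$, the claim follows. ∎

### 3.3 The fixed point

For $\lambda>0$ put

$$J_\lambda(x)=\kappa(\mu\lambda^2)^{-\beta/(p-1)}\lambda^NJ(\lambda x).$$

By hypothesis,

$$j_\lambda:=\|J_\lambda\|_r=C\lambda^{N/r'-2\beta/(p-1)}\to0\quad\text{as }\lambda\to0 .$$

Let $(a,g)$ lie in the closed ball of radius $\zeta$ in $\mathbb R\times X$, and put $h=Sg$. Take $\zeta\le1/2$ so small that $\|h\|_{\mathcal A}\le1/2$. Define

$$I=(1+a)^{1+\beta/(p-1)}J_\lambda*\big(U^\beta(1+h)^\beta\big),\qquad I_0=\lim_{t\uparrow0}I(0,t).$$

By the binomial series, $h\mapsto(1+h)^\beta$ is bounded and Lipschitz from the ball of radius $1/2$ in $\mathcal A$ into $\mathcal A$. Lemma 4 and Hölder's inequality show that $I_0$ exists, that $|I_0|\le Cj_\lambda$, and that

$$|I-I_0|\le Cj_\lambda\min\{1,(|x|+\sqrt\tau)^{2\theta}\}\le Cj_\lambda\,\omega .$$

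The same estimates apply to differences. So $(a,g)\mapsto(I_0,I-I_0)\in\mathbb R\times X$ has Lipschitz constant at most $Cj_\lambda$.

It follows that the map

$$\Phi(a,g)=\Big(I_0,\ \frac{(1+h)^p-1-ph+(I_0-I)(1+h)^p}{p-1}\Big)$$

is bounded in norm by $C(\zeta^2+j_\lambda)$ and has Lipschitz constant at most $C(\zeta+j_\lambda)$. Choose $\zeta$ small, and then $\lambda$ small. Then $\Phi$ is a contraction of the ball.

At its fixed point $a=I_0$. By (12), $v=U(1+h)$ satisfies

$$v_t-\Delta v=U^p\big[1+ph+(p-1)g\big]=(1+a-I)v^p,\qquad U/2\le v\le3U/2 .$$

Therefore

$$u(x,t)=\Big(\frac{1+a}{\mu\lambda^2}\Big)^{1/(p-1)}v\Big(\frac x\lambda,\frac t{\lambda^2}-1\Big)$$

solves (1) for $0\le t<T=\lambda^2$. It is continuous and bounded on compact time intervals, so it is the unique mild, hence classical, solution with its initial datum. That datum is smooth, positive and bounded. The blow-up rate follows from (8), and single-point blow-up from (9). ∎

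## 4. Proof of Theorem 3

We rescale at a putative singularity and use the vanishing of the critical norm at the final time. This strategy appears in Escauriaza–Seregin–Šverák [8] and Mizoguchi–Souplet [9], where it relies on backward uniqueness. We use the following lower bound instead. It needs no assumption on the blow-up rate.

**Lemma 5.** Let $N,\alpha,\beta$ be as in Theorem 3. Let $v\ge0$ be bounded and continuous on $\mathbb R^N\times(-\infty,0]$, with

$$|v_t-\Delta v|\le Av^\alpha\tag{14}$$

in distributions, and $v(0,0)\ge1$. Then

$$\int\min\{v(x,0),1\}^\beta dx\ge c(N,\beta,A)>0 .$$

*Proof.* By parabolic regularity, $v$ is uniformly continuous and satisfies (14) in the strong sense.

**Case $N=1$.** Duhamel's formula gives, uniformly in $(x,t)$ as $\delta\to0$,

$$v(x,t)-A\delta\,v(x,t)^\alpha\le\max_{|y-x|\le\delta^{1/4}}v(y,t-\delta)+o(\delta).$$

For small $\delta$, the function $s-A\delta s^\alpha$ is increasing on $[0,\sup v]$. Take $1/\delta$ a large integer. Starting from $x_0=0$, induction yields points $x_j$, $0\le j\le1/\delta$, with

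$$|x_{j+1}-x_j|\le\delta^{1/4},\qquad v(x_j,-j\delta)\ge(1-(A+1)\delta)^j\ge e^{-A-2}.$$

By uniform continuity, their piecewise linear interpolant $\Gamma$ satisfies $v(\Gamma(t),t)\ge c_0:=e^{-A-3}$ on $[-1,0]$ if $\delta$ is small enough.

Let $\psi_\pm$ solve $\psi_t=\psi_{xx}-A\psi$ with

$$\psi_\pm(x,-1)=c_0\min\{1,(\pm(x-\Gamma(-1)))_+\}.$$

Where $\psi_\pm>v$ we have $v^\alpha\le v<\psi_\pm$, so $\psi_\pm-v$ is a subsolution of the heat equation there. The maximum principle gives $v\ge\psi_+$ to the left of $\Gamma$ and $v\ge\psi_-$ to its right. Hence

$$v(x,0)\ge\min\{\psi_+,\psi_-\}(x,0)\ge c(A)\quad\text{for }|x-\Gamma(-1)|\le1 .$$

**Case $N\ge2$.** All constants below depend only on $N,\beta,A$.

*Step 1: peaks at many times.* Put $m(t)=\|v(t)\|_\infty$ and $w=m^{1-\alpha}$. Comparison with $y'=Ay^\alpha$ shows that $m>0$ and that $w(t)+A(\alpha-1)t$ is nondecreasing. Since $w(0)\le1$, the supremum and total variation of $w$ on $[-3,0]$ are at most $C$.

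By the weak $(1,1)$ maximal inequality for the measure $|dw|$, there is a constant $L\ge\max\{1,\sup_{[-3,0]}w\}$ such that

$$E=\{t\in[-2,-1]:\ |w(s)-w(t)|\le L|s-t|\text{ for all }s\in[-3,0]\}$$

has measure at least $1/2$.

For $t\in E$ we have $m\le Cm(t)$ on $[t-w(t)/(2L),t]$. So (2) gives $\|\nabla v(t)\|_\infty\le Cm(t)w(t)^{-1/2}$. Let $y(t)$ be the first point, in a fixed enumeration of $\mathbb Q^N$, with $v(y(t),t)>3m(t)/4$. Then $y$ is measurable, and

$$v(\cdot,t)\ge m(t)/2\quad\text{on }B^t:=B\big(y(t),c\sqrt{w(t)}\big).\tag{15}$$

*Step 2: a potential.* Fix a half-open unit lattice cube $Q$. Put $E_Q=\{t\in E:y(t)\in Q\}$, and suppose $a=|E_Q|>0$. Note that $a\le1$. Define

$$f(x,t)=a^{1/\beta-1}\,\mathbf 1_{E_Q}(t)\frac{\mathbf 1_{B^t}(x)}{|B^t|},\qquad P(t)=\int_{-2}^te^{(t-s)\Delta}f(s)\,ds .$$

The source $f$ is bounded because $v$ is. We have $\int P(0)=a^{1/\beta}$ and $P(0)\le C$. We claim that

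$$P(\cdot,t)\le Cm(t)\quad(t\in E),\qquad\int_{-2}^0\|P(t)\|_\alpha^\alpha\,dt\le Ca^{1/\beta}.\tag{16}$$

Put $\nu=N(\beta-1)/(2\beta)$. The assumptions on $\beta$ give $0\le\nu\le1/\beta$ and $\nu<1$. For $s<t$ in $E$,

$$e^{(t-s)\Delta}\frac{\mathbf 1_{B^s}}{|B^s|}\le C(t-s+w(s))^{-N/2}\le C(t-s+w(t))^{-N/2}\le Cm(t)(t-s)^{-\nu},$$

since $w^{-N/(2\beta)}=m$. Integrating over $E_Q$ gives $P(t)\le Ca^{1/\beta-\nu}m(t)$. This proves the first claim.

For the second, the $L^1$–$L^\alpha$ heat estimate gives

$$\|P(t)\|_\alpha\le Ca^{1/\beta-1}\int_{E_Q}|t-s|^{-\beta/\alpha}ds,$$

where $\beta<\alpha$. If $\beta=1$, Young's inequality on a bounded interval gives the claim. If $\beta>1$, apply the one-dimensional Hardy–Littlewood–Sobolev inequality from $L^q$ to $L^\alpha$, with $q=\alpha/(\alpha+1-\beta)\in(1,\alpha)$. It gives

$$\int_{-2}^0\|P\|_\alpha^\alpha\,dt\le Ca^{\alpha/\beta+1-\beta}=Ca^{1/\beta}\,a^{1+2/N-\beta}\le Ca^{1/\beta}.$$

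*Step 3: comparison.* For a small constant $\epsilon>0$ set

$$z(t)=\epsilon P(t)-A\int_{-2}^te^{(t-s)\Delta}(\epsilon P(s))^\alpha ds .$$

By (15) and (16), $\epsilon P\le v$ wherever $f\ne0$. On $\{z>v\}$ we have $v<\epsilon P$, so $f=0$ there and

$$(\partial_t-\Delta)(z-v)\le-A(\epsilon P)^\alpha+Av^\alpha\le0 .$$

Hence $z\le v$. For small $\epsilon$ we also have $z(0)\le1$ and, by (16), $\int z(0)\ge\frac34\epsilon a^{1/\beta}$.

The source lies within a fixed distance of $Q$. So $P(0)$ has at most a quarter of its mass outside a fixed concentric dilate $Q^*$ of $Q$. Since $z\le\epsilon P$,

$$\int_{Q^*}\min\{v(x,0),1\}\,dx\ge\int_{Q^*}z(x,0)\,dx\ge\tfrac12\epsilon a^{1/\beta}.$$

By Hölder's inequality, $\int_{Q^*}\min\{v(x,0),1\}^\beta dx\ge c|E_Q|$. The cubes $Q^*$ have bounded overlap and $\sum_Q|E_Q|\ge1/2$. Summing over $Q$ finishes the proof. ∎

**Proof of Theorem 3.** Use (4) with $q=\beta$ and $R=\delta_0/2$. Then $V_*$ does not depend on $M$, so

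$$\sup_{x,t}\int_{B(x,\delta_0/2)}u^\beta\,dy<\infty\tag{17}$$

on the whole existence interval. By the summability assumption, $J*u^\beta$ is bounded. Thus $u$ satisfies (14) for some $A$.

Suppose $u$ is unbounded, in finite or infinite time. Choose $(x_j,t_j)$ such that

$$M_j:=\sup_{t\le t_j}\|u(t)\|_\infty\to\infty,\qquad u(x_j,t_j)\ge M_j/2.$$

The times $t_j$ stay away from $0$. With $\lambda_j=M_j^{-\beta/N}$, the functions

$$M_j^{-1}u(x_j+\lambda_jx,\ t_j+\lambda_j^2t)$$

satisfy (14) and are at most $1$ for $t\le0$. A subsequence converges locally uniformly on $\mathbb R^N\times(-\infty,0]$ to a bounded solution $v$ of (14) with $v(0,0)\ge1/2$. Since $M_j^\beta\lambda_j^N=1$, (17) and Fatou's lemma give $v(\cdot,0)\in L^\beta$.

For large $R$, Lemma 5 applies to $R^{N/\beta}v(Rx,R^2t)$. It gives

$$\int\min\{v(x,0),R^{-N/\beta}\}^\beta dx\ge c>0 .$$

The left side tends to $0$ as $R\to\infty$ by dominated convergence. This is a contradiction. ∎

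*Remark.* The argument uses only (14) and (17). In Bian's equation [4] the mass stays between its initial value and $m_0$, so both hold with $\beta=1$. Hence the smallness of $m_0$ is not needed for boundedness there.

## 5. Proof of Theorem 4

Normalize $\kappa=1$. By Theorem 1(a) and (7), for small $\mu$ and all sufficiently large $t$,

$$\mu u^\alpha(1-\epsilon-u^\beta)\le u_t-\Delta u\le\mu u^\alpha(1+\epsilon-u^\beta),$$

where $\epsilon=\epsilon(\mu)<1/2$ is independent of $u_0$. ODE comparison gives $\limsup\|u(t)\|_\infty^\beta\le1+\epsilon$.

In case (a) we use the theorem of Aronson and Weinberger [10]. It states the following. Let $f\in C^1[0,b]$ vanish at $0$ and $b$, be positive in between, and satisfy $\liminf_{s\downarrow0}s^{-1-2/N}f(s)>0$. Then every nontrivial solution of $w_t=\Delta w+f(w)$ with values in $[0,b]$ tends to $b$ locally uniformly. By comparison, $\liminf u^\beta\ge1-\epsilon$ locally uniformly.

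In case (b), $u_t\ge\Delta u-Cu$ gives $\inf_xu(x,t)>0$ for each $t>0$. ODE comparison then gives the same lower bound uniformly.

Let $t_j\to\infty$, with $x_j$ bounded in case (a) and arbitrary in case (b). A subsequence of $u(\cdot+x_j,\cdot+t_j)$ converges locally uniformly to an entire solution $1+z$ of (1), with $Z:=\sup|z|\le C\epsilon$. It suffices to prove $Z=0$. This is a parabolic version of the small-$\mu$ rigidity of steady states in [11].

We have

$$z_t-\Delta z=-\mu\beta J*z+O(\mu Z^2).$$

By (2) with $S=\mu^{-1/2}$, $|\nabla z|\le C\mu^{1/4}Z$. Hence

$$|J*z-z|\le Z\int J(y)\min\{2,C\mu^{1/4}|y|\}\,dy=o(1)\,Z\qquad(\mu\to0).$$

For small $\mu$, therefore, $|z_t-\Delta z+\mu\beta z|\le\mu\beta Z/2$. Duhamel's formula from $t=-\infty$ gives $Z\le Z/2$, so $Z=0$. ∎

The restriction $\alpha\le1+2/N$ in (a) is necessary. For larger $\alpha$, solutions with small compactly supported data lie below Fujita's decaying solutions of $w_t=\Delta w+\mu w^\alpha$ [12].
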